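\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\nq}{\mathsf q}

\title{A characterization of the Conway--Wales lattice\\ and of its $4060$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an even unimodular lattice of rank $56$ without roots, in which
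no two vectors of norm four meet at $60^\circ$, has at most $16240$ vectors of
norm four, and that only the Conway--Wales lattice attains this bound.
No complex structure, frame, code, or symmetry is assumed. The Gaussian
structure is recovered from the fourth moments of the minimal vectors, and
every real isometry is complex linear. We also prove that the $4060$ lines of
Conway and Wales form the unique largest system of lines in $\C^{28}$ whose
inner products are zero or a fixed multiple of a fourth root of unity.
The reflections of such a system are constructed from a quartic form.
The classification of rank-three graphs enters in the final identification.
\end{abstract}

\section{Introduction}
We characterize the Conway--Wales lattice $L$ among the even unimodular
lattices of rank $56$. Lattices are positive definite, the norm of a vector
is its squared length, and $\Lambda_k$ denotes the set of vectors of norm $k$
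in $\Lambda$. The model is Conway's characterization of the Leech lattice
\cite{ConwayLeech}, in which an exact count of short vectors forces the whole
structure.

Conway and Wales constructed the double cover of the Rudvalis group $\Ru$ in
complex dimension $28$ \cite{CW}. Its geometry was developed by Conway
\cite{Conway} and Wilson \cite{Wilson}. H\"ohn \cite{Hoehn} has recently built
$L$ from a code over $\Z_4$ and determined its group $G$ of $\Z[i]$-linear
isometries. His theorems concern one explicit lattice, with the complex
structure included in the data. We show that the lattice and the complex
structure are both forced by a condition on angles and an extremal count.

\paragraph{Notation.}
The Hermitian form $h$ on $V=\C^{28}$ is linear in its second argument, and
$\mu_4=\{\pm1,\,\pm i\}$. A \emph{cross} is a set $\mu_4v$ with $v\ne0$.
A \emph{Gaussian system of norm $n>1$} is a union $X$ of crosses of vectors of
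norm $n$, such that $h(v,\,w)\in\{0\}\cup\mu_4$ for $v$, $w$ in different
crosses. The number $n$ need not be an integer. We write $uv$ for the
symmetric product of two vectors and $\per$ for the permanent.

\begin{theorem}\label{thm:lattice}
Let $\Lambda$ be an even unimodular lattice of rank $56$ without vectors of
norm two, in which no two vectors of norm four have inner product two. Then
\[
 |\Lambda_4|\le16240,
\]
with equality if and only if $\Lambda$ is isometric to $L$.
The real lattice $L$ determines its Gaussian structure up to sign, and its
full real isometry group is $G$, of order $583\,704\,576\,000$.
\end{theorem}

\begin{theorem}\label{thm:lines}
A Gaussian system in $\C^{28}$ has at most $4060$ crosses. If it has $4060$,
then its norm is four, and a unitary or antiunitary map takes it to $L_4$.
Up to unitary equivalence there are exactly two such systems.
\end{theorem}

\paragraph{The construction of the reflections.}
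The number $4060$ is the dimension of the space of cubic forms on $V$.
In an extremal system, an identity of degree three can therefore be verified
on the vectors of the system alone. This gives a quartic form and the sixth
moments. Positivity shows that a certain intersection number is at least two,
while integrality shows that it is at most two. The resulting linear relations
attach a reflection to each pair of orthogonal crosses, and these reflections
generate a rank-three group.

\paragraph{The recovery of the complex structure.}
The real bound is attained exactly when the minimal vectors form a tight frame
and every vector of norm six is a sum of two of them. Theta series then
constrain the fourth moments so strongly that the minimal vectors not
orthogonal to a given one, $x$, lie in a hyperplane. Its normal will be $ix$.

\paragraph{The results assumed.}
We use the following facts from
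\cite[Theorems~1.1 and~1.2, \S4.1, and the proof of Lemma~4.3]{Hoehn}.
\begin{itemize}
\item[(H1)] The lattice $L=\frac12\{z\in\Z^{56}:z\bmod4\in C\}$ is even
unimodular of minimum four. Every signed permutation preserving the code $C$
commutes with the complex structure of $L$.
\item[(H2)] The group $G$ has order $2^{16}3^35^3\cdot7\cdot13\cdot29$ and is
transitive on the $4060$ crosses of $L_4$. A minimal vector outside the
coordinate frame has sixteen nonzero complex coordinates, all in $\frac12\mu_4$.
\item[(H3)] The $G$-orbit of the coordinate frame is the family of canonical
frames, whose definition uses only orthogonality of minimal crosses.
\end{itemize}
By (H2), $L_4$ is a Gaussian system of norm four, and $L$ satisfies the
hypotheses of Theorem~\ref{thm:lattice}. Unlike \cite{Hoehn}, we also use the
classification of finite simple groups, through (R1) and (R2) in
Section~\ref{sec:recognition}.

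Section~\ref{sec:quartic} derives the moments of an extremal system, and
Section~\ref{sec:reflections} constructs its reflections.
Section~\ref{sec:rank} proves its uniqueness.
Section~\ref{sec:real} reduces the real problem to the complex one.

\section{The absolute bound and the quartic form}\label{sec:quartic}
In Sections~\ref{sec:quartic}--\ref{sec:rank}, a sum $\sum_w$ runs over one
representative of each cross of $X$.

\subsection{Cubes and moments}
\begin{lemma}\label{lem:cubes}
A Gaussian system $X\subset V$ has at most $4060$ crosses. In the case of
equality, a complex form of degree at most three vanishing on $X$ is zero.
\end{lemma}
\begin{proof}
Let $H$ be the Gram matrix of the representatives. Since $h^3=\overline h$ off
the diagonal, the cubes $w^3\in S^3V$ have Gram matrix
$(n^3-n)1+\overline H$, which is positive definite. They are therefore
independent, and $\dim S^3V=\binom{30}3=4060$. In the case of equality they
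form a basis. For a form of smaller degree, multiply by linear forms.
\end{proof}

Until the end of Section~\ref{sec:rank}, assume that $X$ has $4060$ crosses.

\begin{proposition}[The moments]\label{prop:moments}
The norm is four. Define a symmetric four-linear form $q$ and a symmetric map
$t$, conjugate-linear in each argument, by
\[
 q(u_1,\,u_2,\,u_3,\,u_4)=\frac1{160}\sum_w\prod_{j=1}^4h(w,\,u_j),\qquad
 h(t(u_1,\,u_2,\,u_3),\,z)=q(u_1,\,u_2,\,u_3,\,z).
\]
Then, for $x\in X$ and arbitrary vectors of $V$ otherwise,
\begin{align}
 t(x,\,x,\,z)&=h(z,\,x)\,x,\label{eq:txx}\\
 \sum_wh(p,\,w)h(w,\,u)&=580\,h(p,\,u),\label{eq:m1}\\
 \sum_w\prod_{j=1}^2h(p_j,\,w)h(w,\,u_j)&=80\per(h(p_j,\,u_k)),\label{eq:m2}\\
 \sum_w\prod_{j=1}^3h(p_j,\,w)h(w,\,u_j)&=10\per(h(p_j,\,u_k))
       +40\,q(u_1,\,u_2,\,u_3,\,t(p_1,\,p_2,\,p_3)).\label{eq:m3}
\end{align}
\end{proposition}
\begin{proof}
Give $S^2V$ the Hermitian product with $\langle p^2,\,u^2\rangle=h(p,\,u)^2$.
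The squares $w^2$ span this space and have a real Gram matrix, so their real
span is a real form. Let $\Theta$ be the complex-bilinear extension of its
inner product. Then $\Theta(x^2,\,A)=\langle x^2,\,A\rangle$ for $x\in X$.
For the moment let $q$ be the symmetric form with
$q(u,\,u,\,u,\,u)=\Theta(u^2,\,u^2)$, and define $t$ from it.
Differentiation gives $q(u,\,u,\,u,\,z)=\Theta(u^2,\,uz)$, so
$t(x,\,x,\,x)=nx$. Put
\[
 R(u_1,\,\ldots,\,u_4)=\sum_w\prod_jh(w,\,u_j),\quad
 \Phi=\sum_w\langle w^2,\,\cdot\rangle w^2,\quad
 K=n^3-n+\sum_wh(w,\,\cdot)w.
\]
The operator $\Phi$ is positive definite. As $h(w,\,x)^2$ is real, checking on
$u=u'=x\in X$ gives $R(u,\,u',\,z,\,z')=\Theta(uu',\,\Phi(zz'))$.

The relation $h^3=\overline h$ gives $R(x,\,x,\,x,\,z)=h(x,\,Kz)$.
By Lemma~\ref{lem:cubes} and polarization,
\[
 nR(u_1,\,u_2,\,u_3,\,z)=q(u_1,\,u_2,\,u_3,\,Kz).
\]
If $z$, $z'$ were eigenvectors of $K$ with different eigenvalues, symmetry would
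give $R(\cdot,\,\cdot,\,z,\,z')=0$, and hence $\Phi(zz')=0$. Thus $K$ is a scalar
$\kappa$. Its trace gives $\kappa=n^3+144n$, and $nR=\kappa q$.

For $p\in X$, the same relation $h^3=\overline h$ gives
\begin{equation}\label{eq:m3n}
 \sum_wh(p,\,w)^3h(w,\,u)^3=(n^3-n)h(p,\,u)^3
       +\frac{\kappa}{n^2}\,q(u,\,u,\,u,\,t(p,\,p,\,p)).
\end{equation}
Both sides are conjugates of cubic forms in $p$, so this holds for all $p$.
Polarize, and contract one $p$ with one $u$ over an orthonormal basis.
The term $h(p,\,u)^3$ contracts to $\frac{28+2}3h(p,\,u)^2$, and we obtain
\[
 n\Phi=10(n^3-n)+\kappa^{-1}\Phi^2.
\]
The eigenvalues of $\Phi/n^2$ therefore satisfy
\begin{equation}\label{eq:phi}
 \varphi^2-(n^2+144)\varphi+10(n^2+144)(1-n^{-2})=0,
\end{equation}
and their mean is $4060/406=10$.

The Hermitian matrix $H-n$ has entries in $\Z[i]$ and eigenvalues $144n$, $-n$,
of multiplicities $28$, $4032$. Hence $n\in\Z$. Each cross is nonorthogonal to
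$144n^2$ others, so $n\le5$. For $n=2$, $3$, $5$, the discriminant of
\eqref{eq:phi} is $148\cdot118$, $17\cdot1057$, $169\cdot653/5$, and is not a
rational square. The nonzero eigenvalues of $\Phi$ are those of the integer
matrix $(h(v,\,w)^2)$, so the two roots would occur equally often. Their mean
$(n^2+144)/2$ is not $10$. Thus $n=4$. The roots are now $10$ and $150$, which
forces $\Phi=160$. Hence $\kappa=640$ and $q=R/160$, and the four formulas follow.
\end{proof}

By \eqref{eq:m1} and \eqref{eq:m2}, each cross is nonorthogonal to $2304$ others.
Two distinct crosses are both nonorthogonal to $1280$ others if they are
orthogonal, and to $1328$ others if not. Orthogonality of crosses therefore
defines a strongly regular graph with parameters $(4060,\,1755,\,730,\,780)$.

\subsection{The short vectors}
\begin{lemma}\label{lem:short}
Every vector of norm four in the $\Z$-span of $X$ belongs to $X$.
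\end{lemma}
\begin{proof}
On this span, $h$ takes values in $\Z[i]$ and norms are even. For $u\ne0$ in the
span, put $m_w=|h(w,\,u)|^2\in\Z$. Then
$0\le\sum_wm_w(m_w-1)=160|u|^4-580|u|^2$, so $|u|^2\ge4$.
If $|u|^2=4$, then \eqref{eq:m1}--\eqref{eq:m3} give
\[
 \sum_wm_w(m_w-1)(m_w-5)\ge3840-6\cdot2560+5\cdot2320=80.
\]
Thus $m_x>5$ for some $x\in X$. Suppose $u\notin X$. Then
$|u-\epsilon x|^2\ge4$ for all $\epsilon\in\mu_4$, so the real and imaginary
parts of $h(x,\,u)$ have absolute value at most two. We may therefore assume
$h(x,\,u)=2+2i$. The vector $u_0=u-\frac{1+i}2x$ has norm two and is orthogonal
to $x$. For each of the $2304$ other crosses nonorthogonal to $x$, integrality
gives $|h(w,\,u_0)|^2\ge\frac12$. But \eqref{eq:m2} gives
$\sum_w|h(w,\,x)h(w,\,u_0)|^2=640<1152$.
\end{proof}

\section{Simplices, octahedra, and reflections}\label{sec:reflections}
Call $a$, $b\in X$ \emph{adjacent}, and write $a\sim b$, if $h(a,\,b)=-1$.
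Put $\phi_{uv}=t(u,\,v,\,\cdot)$. This map is conjugate-linear and satisfies
$h(\phi_{uv}z,\,z')=h(\phi_{uv}z',\,z)$, so its kernel is the orthogonal
complement of its image.

\subsection{The simplices}
\begin{lemma}\label{lem:simplex}
Two adjacent vectors have $78$ common neighbours. Three mutually adjacent
vectors $a$, $b$, $c$ have exactly two common neighbours $d$, $e$. Moreover
$d\sim e$,
\[
 a+b+c+d+e=0,\qquad t(a,\,b,\,c)=\tfrac12(a+b+c).
\]
\end{lemma}
\begin{proof}
On $\{0\}\cup\mu_4$, the function $\chi(z)=\frac14(|z|^2+z+z^2+\overline z)$ is
the indicator of $1$. Also $\chi(-4)=6$. Put $z_a=h(w,\,a)$, and sum
$\chi(z_a)\chi(z_b)$ or $\chi(z_a)\chi(z_b)\chi(z_c)$ over all $w\in X$.
This counts the negatives of the common neighbours, with an extra contribution
$6$ from each of $w=-a$, $-b$, and in the second case $-c$. Only the
$\mu_4$-invariant monomials survive, and each cross is counted four times.
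For two vectors we obtain $\frac14(1360-2\cdot580+160)-12=78$.

For three vectors put $t=t(a,\,b,\,c)$. Since $z_c^2=\overline z_c^{\,2}$,
Proposition~\ref{prop:moments} evaluates all sixteen surviving monomials:
\[
\begin{array}{c|c|c}
 \text{type}&\text{number}&\text{sum over the crosses}\\\hline
 |z_az_bz_c|^2&1&740+40|t|^2\\
 |z_a|^2z_b\overline z_c&6&80(-4+1)=-240\\
 |z_a|^2z_b^2z_c^2&3&10\cdot4+40\,h(b,\,c)=0\\
 z_a^2z_bz_c,\ \ z_a^2\overline z_b\overline z_c&6&160.
\end{array}
\]
Let $s=a+b+c$, of norm six. By \eqref{eq:txx}, $t$ and $s/2$ both have inner
product one with $a$, $b$, $c$. Hence the number of common neighbours is
\[
 \tfrac1{16}(260+40|t|^2)-18=2+\tfrac52\,|t-s/2|^2.
\]
Let $d$ be one of them. Then $e=-s-d$ has norm four, so lies in $X$ by
Lemma~\ref{lem:short}, and it is adjacent to $a$, $b$, $c$, $d$.
Any common neighbour $f$ satisfies $h(f,\,d)+h(f,\,e)=3$, which forces $f=d$ or
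$f=e$. The number is thus two, and $t=s/2$.
\end{proof}

\begin{lemma}[The real form of an edge]\label{lem:edge}
Let $a\sim b$. Their common neighbours form $26$ triples, each with sum $-a-b$.
The inner products of one of them with the members of another triple are
$1$, $1$, $0$. The vectors $\tilde c=c+\frac13(a+b)$ span a real form of
$\{a,\,b\}^\perp$, on which $\sum_ch(\tilde c,\,\cdot)\tilde c=10$.
If $\rho$ is the corresponding conjugation and $\pi_{ab}$ is the projection
onto $\langle a,\,b\rangle$, then
\begin{equation}\label{eq:edge}
 \phi_{ab}a=-a,\quad\phi_{ab}b=-b,\quad
 \phi_{ab}=\tfrac12\rho\ \text{ on }\{a,\,b\}^\perp,\qquad
 \phi_{ab}^2=\tfrac14+\tfrac34\pi_{ab}.
\end{equation}
\end{lemma}
\begin{proof}
The triples come from Lemma~\ref{lem:simplex}. For common neighbours $c$, $c'$,
the value $q(a,\,b,\,c,\,c')=\frac12h(c,\,c')-1$ is symmetric, so $h(c,\,c')$ is
real. The inner products with another triple sum to two, giving $1$, $1$, $0$.
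Since $h(\tilde c,\,\tilde c')=h(c,\,c')-\frac23$, the operator
$\sum_ch(\tilde c,\,\cdot)\tilde c$ has trace $260$, and its square has trace
\begin{equation}\label{eq:2600}
 78\left(\tfrac{100}9+2\cdot\tfrac{25}9+25\cdot\tfrac69\right)=2600.
\end{equation}
On a space of dimension $26$ it must equal $10$. Finally, \eqref{eq:txx} and
Lemma~\ref{lem:simplex} give $\phi_{ab}a=-a$, $\phi_{ab}b=-b$, and
$\phi_{ab}\tilde c=\frac12\tilde c$.
\end{proof}

\subsection{The octahedra}
An \emph{octahedron} consists of three orthogonal pairs $\{a,\,a'\}$,
$\{b,\,b'\}$, $\{c,\,c'\}$ in $X$, with vectors of different pairs adjacent.
The sum of its six vectors has norm $24-24$, and is therefore zero.

\begin{lemma}\label{lem:octa}
If $b\sim a\sim b'$ and $h(b,\,b')=0$, then $a$, $b$, $b'$ lie in an octahedron.
\end{lemma}
\begin{proof}
Let $a\sim b$, and let $v\sim a$ with $\eta=h(b,\,v)\in\{0,\,1\}$.
Write $v=\pi_{ab}v+v_0$ and $\xi=\frac12(v_0+\rho v_0)$. The vector $\pi_{ab}v$ is
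a real combination of $a$, $b$, of norm $\frac4{15}$ for $\eta=0$ and $\frac25$
for $\eta=1$. By \eqref{eq:txx} and \eqref{eq:edge},
\[
 -\eta=q(a,\,b,\,v,\,v)=-|\pi_{ab}v|^2+\tfrac12h(\rho v_0,\,v_0).
\]
Hence $|\xi|^2=2+\frac12|\pi_{ab}v|^2-\eta$, which is $\frac{32}{15}$ or $\frac65$.
For the $78$ common neighbours $c$ of $a$, $b$, put
$k_c=\re h(c,\,v)\in\{0,\,\pm1\}$. Each triple has $\sum k_c=1-\eta$, and
$h(\tilde c,\,\xi)=k_c-\frac13(1-\eta)$. Lemma~\ref{lem:edge} gives
\[
 \sum_ck_c^2=10|\xi|^2+\tfrac{26}3(1-\eta)^2=
 \begin{cases}30&(\eta=0),\\12&(\eta=1).\end{cases}
\]

Suppose $\eta=1$. Then six triples contain vectors $c_j$, $d_j$ with $k=-1$, $1$,
and all other values are zero. Thus $10\xi=\sum_j(d_j-c_j)$. Pairing with $c_1$
gives
\[
 -10=-5+\sum_{j=2}^6\bigl(h(c_1,\,d_j)-h(c_1,\,c_j)\bigr).
\]
Each summand is at least $-1$, so $h(c_1,\,c_j)=1$. Thus, for $\eta=1$, any two
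distinct common neighbours of $a$, $b$, $v$ have inner product one.

Now take $v=b'$. Each triple has pattern $(1,\,0,\,0)$ or $(1,\,1,\,-1)$, and the
second occurs exactly twice. This gives common neighbours $c$, $c'$ of $a$, $b$,
$b'$ in different triples, so $h(c,\,c')$ is $0$ or $1$. If it were $1$, the
preceding paragraph, applied to $a$, $c$, $c'$, would give $h(b,\,b')=1$.
Hence $h(c,\,c')=0$. The vector $a'=-(a+b+b'+c+c')$ has norm four, lies in $X$ by
Lemma~\ref{lem:short}, and completes the octahedron.
\end{proof}

\subsection{A cubic identity}
\begin{lemma}\label{lem:cubic}
Let $x\in X$ and $z$, $z'\in x^\perp$. For every $v\in V$,
\begin{equation}\label{eq:cubic}
\begin{aligned}
 h\bigl(z',\,t(x,\,t(x,\,v,\,v),\,t(x,\,v,\,z))\bigr)
 ={}&\tfrac1{60}\bigl(4q(x,\,v,\,v,\,v)-h(x,\,v)^3\bigr)h(z',\,z)\\
 &+\tfrac15\,q(x,\,v,\,v,\,z)\,h(z',\,v).
\end{aligned}
\end{equation}
Moreover, $X$ is the set of all $v$ of norm four with
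$t(v,\,v,\,\cdot)=h(\cdot,\,v)v$.
\end{lemma}
\begin{proof}
Let $v$ have norm four and satisfy $t(v,\,v,\,\cdot)=h(\cdot,\,v)v$, and put
$\eta=h(x,\,v)$. Then \eqref{eq:cubic} reads
\begin{equation}\label{eq:cubic2}
 \overline\eta\,h(z',\,\phi_{xv}^2z)
 =\tfrac1{60}(16\overline\eta-\eta^3)h(z',\,z)
  +\tfrac15\overline\eta\,h(z',\,v)h(v,\,z).
\end{equation}
Suppose first that $v\in X$. Both sides vanish if $\eta=0$ or $v\in\mu_4x$.
If $|\eta|=1$, the equation follows from \eqref{eq:edge}, because
$h(z',\,\pi_{xv}z)=\frac4{15}h(z',\,v)h(v,\,z)$. Both sides of \eqref{eq:cubic}
are cubic forms in $v$, so Lemma~\ref{lem:cubes} proves it in general.

Return to the general $v$ above, and put $m=|\eta|^2$. The two evaluations of
$q(x,\,x,\,v,\,v)$ give $\eta^2=\overline\eta^{\,2}$, so $\eta^3=m\overline\eta$.
Also $\phi_{xv}x=\overline\eta x$ and $\phi_{xv}v=\eta v$, so $\phi_{xv}^2=m$ on
$\langle x,\,v\rangle$. If $\eta\ne0$ and $v\notin\C x$, take
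$z=z'=v-\frac14\eta x$, of norm $4-\frac m4$. Equation~\eqref{eq:cubic2} becomes
$m=\frac1{60}(16-m)+\frac1{20}(16-m)$, and so $m=1$.
Summed over the crosses, $m$ and $m^2$ give the different values $2320$ and
$2560$. Hence $v\in\C x$ for some $x\in X$. Since $\eta^2$ is real, $v\in\mu_4x$.
\end{proof}

\subsection{The reflection in two orthogonal crosses}
\begin{proposition}\label{prop:reflection}
Let $a$, $a'\in X$ be orthogonal. The map
\begin{equation}\label{eq:r}
 r_{aa'}z=-z+\tfrac12\bigl(h(a,\,z)a+h(a',\,z)a'\bigr)+\tfrac52\phi_{aa'}^2z
\end{equation}
is a unitary involution preserving $X$ and fixing $a$, $a'$. It interchanges $b$
and $b'$ in every octahedron $\{a,\,a'\}$, $\{b,\,b'\}$, $\{c,\,c'\}$.
\end{proposition}
\begin{proof}
Put $\phi=\phi_{aa'}$, $U=\ker\phi\cap\{a,\,a'\}^\perp$, and $r=1-2\pr_U$.
Since $\phi a=\phi a'=0$, the space $V$ is the orthogonal sum of
$\langle a,\,a'\rangle$, $\im\phi$, and $U$. The map $r$ depends only on the two
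crosses.

\emph{The action on octahedra.}
Apply $t(a,\,b,\,\cdot)$ to the sum of the six vectors of an octahedron.
By \eqref{eq:txx} and Lemma~\ref{lem:simplex},
\[
 \phi b+t(a,\,b,\,b')=-\tfrac12(c+c').
\]
Interchanging $b$, $b'$ shows that $\phi b=\phi b'$; call this vector $p$.
Likewise $\phi c=\phi c'$, and these equal $-p$ because the six vectors sum to
zero. For $v\in\{b,\,b',\,c,\,c'\}$ we have $\phi_{av}a'=\phi v=\pm p$, so
\eqref{eq:edge} gives
\[
 \phi_{av}p=\pm\phi_{av}^2a'=\pm\left(\tfrac14a'-\tfrac1{20}(a+4v)\right),
\]
with the upper sign for $b$, $b'$. Also $\phi_{aa}p=0$, since $p\perp a$.
Summing over the octahedron gives $\phi p=\frac15(b+b'-c-c')$. Therefore
\[
 b=-\tfrac14(a+a')+\tfrac14(b+b'-c-c')+\tfrac12(b-b')
\]
is the decomposition of $b$ along the three summands, and $\phi^2$ multiplies
the middle term by $\frac45$. In particular $rb=b'$.

Let $\mathcal S$ be the set of crosses nonorthogonal to both $a$ and $a'$.
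After multiplying $a'$ by a unit, Lemma~\ref{lem:octa} applies to any given
member of $\mathcal S$. Thus $r$ permutes $\mathcal S$. By \eqref{eq:m3},
$\sum_w|h(w,\,a)h(w,\,a')h(w,\,z)|^2\ge160|z|^2$, so $\mathcal S$ spans $V$.
Hence $\phi^2=\frac45$ on $\im\phi$, and $r=r_{aa'}$.

\emph{Invariance of the quartic form.}
For $z\in U^\perp$, equation~\eqref{eq:m3} gives
\[
 \sum_wh(a,\,w)h(a',\,w)h(z,\,w)h(w,\,u)^3
 =60\,h(a,\,u)h(a',\,u)h(z,\,u)+40\,q(u,\,u,\,u,\,\phi z).
\]
The sum is supported on $\mathcal S$, so is unchanged by $u\mapsto ru$.
Thus $q(u,\,u,\,u,\,y)$ is $r$-invariant in $u$ for every $y\in\im\phi$.
For $x\in X$ we have $h(w,\,x)^2=h(x,\,w)^2$, so \eqref{eq:m3} and \eqref{eq:txx}
also give
\[
 \sum_wh(w,\,x)^2h(a',\,w)h(w,\,u)^3
 =60\,q(x,\,x,\,u,\,u)h(a',\,u)+40\,h(a',\,x)q(u,\,u,\,u,\,x).
\]
This is quadratic in $x$, so holds for all $x\in V$. Polarizing at $(a,\,a')$,
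\[
 \sum_wh(w,\,a)|h(w,\,a')|^2h(w,\,u)^3
 =60\,h(\phi u,\,u)h(a',\,u)+80\,q(u,\,u,\,u,\,a).
\]
The sum is again supported on $\mathcal S$. Hence $q(u,\,u,\,u,\,a)$ is
$r$-invariant, and by symmetry so is $q(u,\,u,\,u,\,a')$.

Thus $q(u,\,u,\,u,\,y)$ is invariant for all $y\in U^\perp$. This says that $q$
vanishes when one or three arguments lie in $U$ and the others in $U^\perp$.
So $r$ preserves $q$, and it preserves $X$ by Lemma~\ref{lem:cubic}.
\end{proof}

\section{The rank-three group and the uniqueness of the lines}\label{sec:rank}
Let $\Gamma$ be the group of unitary maps preserving $X$. The nonorthogonality
graph on crosses is connected, since $2304>4060/2$. The kernel of $\Gamma$ on
crosses is therefore $\mu_4$.

\subsection{Transitivity}
\begin{proposition}\label{prop:rankthree}
The group $\Gamma$ is transitive on crosses, and a cross stabilizer has orbits
of sizes $1$, $1755$, $2304$.
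\end{proposition}
\begin{proof}
Two orthogonal crosses have representatives with a common neighbour.
By Lemma~\ref{lem:octa} and Proposition~\ref{prop:reflection}, a reflection
interchanges them. The orthogonality graph is connected, so $\Gamma$ is transitive.

Fix $a\in X$. The same two results show that any two orthogonal neighbours of
$a$ are interchanged by a reflection fixing $a$. On the $2304$ neighbours,
orthogonality defines a regular graph of valency $2303-1328=975$. If it were
disconnected, there would be a real function $f\ne0$ of sum zero, constant on
its components. Then
\[
 \sum_{b,\,b'}f(b)f(b')|h(b,\,b')|^2=(15-975)\sum_bf(b)^2<0,
\]
although $(|h(b,\,b')|^2)$ is positive semidefinite. Hence the neighbours form
one orbit.

On the $1755$ crosses orthogonal to $a$, nonorthogonality has valency
$2304-1280=1024$, so is connected. It remains to map $y$ to $z$, fixing $a$,
when $y\sim z$ and both are orthogonal to $a$. Put $p=t(a,\,y,\,z)$.
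Then $p\perp a$, and $|p|^2=1$ by \eqref{eq:edge}. Put
\[
 y_1=t(a,\,y,\,p),\qquad z_1=t(a,\,z,\,p).
\]
The symmetry of $q$ gives $h(y,\,y_1)=h(z,\,z_1)=0$ and
$h(z,\,y_1)=h(y,\,z_1)=1$. In \eqref{eq:cubic} take $x=a$ and $v=y+\lambda z$,
and replace the test vectors $z$, $z'$ by $p$, $z$.
As $t(a,\,v,\,v)=2\overline\lambda p$, the coefficient of $\lambda$ gives
$h(z,\,\phi_{ap}^2y)=-\frac15$. That is, $h(y_1,\,z_1)=-\frac15$.
By \eqref{eq:r},
\[
 c=r_{ay}z=-z-\tfrac12y+\tfrac52y_1,\qquad
 d=r_{az}y=-y-\tfrac12z+\tfrac52z_1.
\]
Each is adjacent to $y$ and $z$, and
$h(c,\,d)=\frac{11}4-3\cdot\frac54=-1$. Let $e=-(y+z+c+d)$ be the fifth vector
given by Lemma~\ref{lem:simplex}. The map $r_{ay}$ fixes $y$ and interchanges
$z$, $c$, so it preserves $\{d,\,e\}$. The calculation just made, with $d$ in
place of $z$, shows that $r_{ay}d\sim d$. Hence $r_{ay}d=e$. Similarly
$r_{az}c=e$, and therefore $(r_{ay}r_{az})^2y=z$.
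\end{proof}

\subsection{The identification}\label{sec:recognition}
We use two known results.
\begin{itemize}
\item[(R1)] A strongly regular graph with parameters
$(4060,\,1755,\,730,\,780)$ admitting a rank-three group is the Rudvalis graph,
whose automorphism group is $\Ru$ \cite[Chapters~10 and~11]{BVM}.
\item[(R2)] No proper subgroup of $\Ru$ has order divisible by $13\cdot29$, and
the subgroups of index $4060$ are conjugate. There are exactly two irreducible
projective complex representations of degree $28$, and they are complex
conjugate \cite{Atlas}.
\end{itemize}

\begin{proposition}\label{prop:unique}
A unitary or antiunitary map takes $X$ to $L_4$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:rankthree} and (R1), $\Gamma/\mu_4$ embeds in $\Ru$.
Its order is divisible by $4060\cdot1755$, so it equals $\Ru$ by (R2).

Associate to $A\in\End(V)$ the function $w\mapsto h(w,\,Aw)$ on crosses.
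This map is equivariant, and is injective by \eqref{eq:m2}.
Transitivity therefore makes $V$ irreducible. Let $\Gamma_x$ be the stabilizer
of the cross of $x$. The $\Gamma_x$-invariant functions form a space of dimension
three. The image of $\End(V)$ is a proper $\Gamma$-submodule, so it does not
contain the indicator of that cross. Thus $\dim\End_{\Gamma_x}(V)\le2$.
Consequently $x^\perp$ is irreducible under $\Gamma_x$, and $\C x$ is the only
invariant line.

All this applies to $L_4$ as well. By (R2), after a possible complex conjugation,
a unitary map identifies the two projective representations and a pair of
stabilizers. It identifies their invariant lines, and hence the two sets of
$4060$ lines. On each line the two crosses differ by a phase, defined modulo
$\mu_4$. These phases agree on nonorthogonal lines, because inner products lie
in $\mu_4$ for both systems. By connectedness, one scalar removes them all.
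\end{proof}

\section{The real lattice and its complex structure}\label{sec:real}
Let $\Lambda$ satisfy the hypotheses of Theorem~\ref{thm:lattice}, and put
$X=\Lambda_4$. Nonproportional vectors of $X$ have inner product $0$ or $\pm1$,
and $a\sim b$ now means $(a,\,b)=-1$. In this section sums run over vectors,
not crosses. We regard $uv$ as the symmetric matrix
$\frac12(uv^\top+vu^\top)$, and put $\langle A,\,B\rangle=\tr AB$.
The modular forms $E_k$ and $\Delta$ are the usual ones, with expansions in $\nq$.

\subsection{The bound}
\begin{proposition}\label{prop:bound}
One has $|X|\le16240$. In the case of equality, $\sum_{w\in X}w^2=1160\cdot1$,
and every vector of norm six is the sum of a unique adjacent pair.
\end{proposition}
\begin{proof}
Put $N=|X|$. The theta series is
$E_4^7-1680E_4^4\Delta+(N+347760)E_4\Delta^2$, so
$|\Lambda_6|=15590400+192N$. An adjacent pair has a sum of norm six.
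If $a+b=c+d$ for two such pairs, then $(c,\,a)+(c,\,b)=3$, which forces
$c\in\{a,\,b\}$. There are thus at most $|\Lambda_6|$ adjacent pairs.
Their number is
\[
 \frac14\Bigl(\sum_{a,\,b\in X}(a,\,b)^2-32N\Bigr)
 \ge\frac14\Bigl(\frac{(4N)^2}{56}-32N\Bigr)=\frac{N^2}{14}-8N,
\]
with equality only if $\sum w^2$ is scalar. Combining the two estimates gives
$(N-16240)(N+13440)\le0$, and both must be equalities when $N=16240$.
\end{proof}

Assume from now on that $|X|=16240$, so that $|\Lambda_6|=18708480$.
If $a$, $b$, $c$ are mutually adjacent, write $-(a+b+c)=d+e$ with $d\sim e$.
As in Lemma~\ref{lem:simplex}, $d$ and $e$ are their only common neighbours.
The common neighbours of an adjacent pair therefore again fall into triples,
with inner products $1$, $1$, $0$ between a vector and another triple.

\subsection{The fourth moments}
Define self-adjoint operators $M$, $D$ on symmetric matrices by
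\[
 M(A)=\sum_{w\in X}\langle w^2,\,A\rangle w^2=160A+80(\tr A)1+160D(A).
\]
Then $M$ is positive semidefinite and $D(1)=0$, so every $D(A)$ has trace zero.
The expression $\langle D(uv),\,u'v'\rangle$ is symmetric in all four vectors.

\begin{lemma}\label{lem:quartic}
For all $u$ one has $\|D(u^2)\|^2=\frac12|u|^4$. Consequently
\begin{equation}\label{eq:polar}
 \langle D(u^2),\,D(v^2)\rangle+2\|D(uv)\|^2=\tfrac12|u|^2|v|^2+(u,\,v)^2.
\end{equation}
\end{lemma}
\begin{proof}
Write $(v,\,u)^4=P_4(v)+|v|^2P_2(v)+\frac3{56\cdot58}|u|^4|v|^4$, with $P_j$
harmonic. The theta series with coefficients $P_2$, $P_4$ are multiples of
$\Delta^2E_6$ and $\Delta^2E_8=\nq^2+432\nq^3+\cdots$. The first vanishes,
since $\sum w^2$ is scalar. With $f=160\langle D(u^2),\,u^2\rangle$, we obtain
\[
 \Sigma_4:=\sum_{X}(w,\,u)^4=240|u|^4+f,\qquad
 \Sigma_6:=\sum_{\Lambda_6}(v,\,u)^4=622080|u|^4+432f.
\]
Consider
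\[
 \sum_{a,\,b\in X}\tfrac12\bigl((a,\,b)^2-(a,\,b)\bigr)(a+b,\,u)^4.
\]
Only adjacent pairs and the pairs $a=b$ contribute, so the sum is
$2\Sigma_6+96\Sigma_4$. On the other hand, expanding the fourth power gives
\[
 \tfrac12\bigl(2\cdot4640\,\Sigma_4+6\|M(u^2)\|^2-8\cdot1160\,\Sigma_4\bigr)
 =3\|M(u^2)\|^2.
\]
Hence $\|M(u^2)\|^2=422400|u|^4+320f$. By the definition of $D$, this also equals
$409600|u|^4+320f+25600\|D(u^2)\|^2$. This proves the first assertion, and the
second is its polarization.
\end{proof}

Fix $x\in X$, and put $\hat x=x/2$. The set $Z=\{w\in X:(w,\,x)=1\}$ has $2304$
members, and the vectors $w'=w-x/4\in x^\perp$ sum to zero. Both facts follow
from $\sum_Xw^2=1160\cdot1$. Define a symmetric operator $T$ on $x^\perp$,
extended by $Tx=0$, by
\[
 \sum_{w\in Z}w'^2=160(1-T)\quad\text{on }x^\perp.
\]
Since $M(x^2)=320x^2+2\sum_Zw'^2$, we obtain
\begin{equation}\label{eq:T}
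 D(\hat x^2)=\tfrac12(\hat x^2-T),\qquad \tr T=\tr T^2=1,
\end{equation}
where the last equality is Lemma~\ref{lem:quartic}. Each adjacent pair in $Z$
lies in a unique set of four mutually adjacent vectors of $Z$, which we call a
\emph{tetrad}. The four vectors $w'$ of a tetrad sum to zero.

\begin{lemma}\label{lem:78}
Every $w\in Z$ has $78$ neighbours in $Z$. Thus every adjacent pair in $X$ has
$78$ common neighbours.
\end{lemma}
\begin{proof}
Let $\nu(w)$ be the number of neighbours, and put $T(w)=(w,\,Tw)$. From
\[
 \sum_{v\in Z}(w,\,v)=576,\qquad\sum_{v\in Z}(w,\,v)^2=744-160\,T(w)
\]
we obtain $\nu(w)=78-80\,T(w)$. Also $\sum_ZT(w)=160(\tr T-\tr T^2)=0$.

Let $P$ be a traceless quadratic form on $x^\perp$, composed with the projection
to $x^\perp$, and put $\sigma=\sum_ZP(w)$. The series
\[
 \sum_{v\in\Lambda}P(v)\nq^{(v,\,v)/2}\zeta^{(v,\,x)}
 =\sigma(\zeta-2+\zeta^{-1})\nq^2+\cdots
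\]
is a Jacobi form of weight $30$ and index two \cite[\S7]{EZ}. The weak Jacobi
forms of even weight are the polynomials in $E_4$, $E_6$ and
\begin{align*}
 \varphi_{-2,1}&=(\zeta^{\pm1}-2)+(-2\zeta^{\pm2}+8\zeta^{\pm1}-12)\nq+\cdots,\\
 \varphi_{0,1}&=(\zeta^{\pm1}+10)+(10\zeta^{\pm2}-64\zeta^{\pm1}+108)\nq+\cdots,
\end{align*}
where $\zeta^{\pm k}=\zeta^k+\zeta^{-k}$ \cite[Theorem~9.3]{EZ}. Our series
divided by $\Delta^2$ is thus a combination of $E_6\varphi_{0,1}^2$,
$E_8\varphi_{0,1}\varphi_{-2,1}$, $E_{10}\varphi_{-2,1}^2$. Its leading
coefficient shows that the series equals
\[
 \tfrac\sigma{12}\Delta^2\varphi_{-2,1}(E_8\varphi_{0,1}-E_{10}\varphi_{-2,1})
 =\sigma\Delta^2\varphi_{-2,1}\bigl(1+(\zeta^{\pm2}+56\zeta^{\pm1}+366)\nq+\cdots\bigr).
\]
The coefficient of $\nq^3\zeta^2$ is therefore $52\sigma$.

The vectors of norm six with $(v,\,x)=2$ are the sums of the adjacent pairs in
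$Z$. Within a tetrad, $\sum_{j<k}P(w_j+w_k)=2\sum_jP(w_j)$, and $w$ lies in
$\nu(w)/3$ tetrads. Hence $\frac23\sum_Z\nu(w)P(w)=52\sigma$, that is,
$\sum_ZT(w)P(w)=0$. Take for $P$ the traceless part of $T$, which differs from
$T$ by a constant on $Z$. Then $\sum_ZT(w)^2=0$, and so $\nu(w)=78$.
\end{proof}

\subsection{The partner of a minimal vector}
\begin{proposition}\label{prop:partner}
The operator $T$ is a projection of rank one. Write $T=\frac14x^{*2}$, where the
vector $x^*$ of norm four is defined up to sign. Then $x$ and $Z$ span the
hyperplane orthogonal to $x^*$, and
\begin{equation}\label{eq:partner}
 D(x^2)=-D(x^{*2})=\tfrac12(x^2-x^{*2}),\qquad D(xx^*)=-xx^*.
\end{equation}
\end{proposition}
\begin{proof}
Let $u\perp x$ be a unit eigenvector of $T$ with eigenvalue $\tau$. Put
\[
 f(w)=(w',\,u),\qquad \Psi=\sum_Zf(w)w'^2,\qquad s=\sum_Zf(w)^2=160(1-\tau).
\]
Let $B$ be the adjacency matrix of $Z$. Every $w$ lies in $26$ tetrads, so
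$Bf=-26f$. For $g=(v',\,w')$, the possible inner products give
\[
 g^2=2B_{vw}+12\delta_{vw}+\tfrac12g+\tfrac3{16}.
\]
Multiplying by $f(v)f(w)$ and summing, we obtain
\begin{equation}\label{eq:psi}
 \|\Psi\|^2=-40s+\tfrac12s^2=6400(1-\tau)(1-2\tau).
\end{equation}
Since $\tr T^2=1$, it follows that $\tau=1$ or $\tau\le\frac12$.

Next, $M(\hat xu)=\sum_Zf(w)w^2=\Psi+s\,\hat xu$. Hence
$D(\hat xu)=\frac1{160}\Psi-\tau\hat xu$, and
$\|D(\hat xu)\|^2=\frac14-\frac34\tau+\tau^2$. Substituting this and
\eqref{eq:T} in \eqref{eq:polar} gives
\begin{equation}\label{eq:DT}
 \langle D(T),\,u^2\rangle=4\tau^2-\tfrac72\tau.
\end{equation}
Summing over an orthonormal eigenbasis, we find
\[
 0\le\langle M(T),\,T\rangle=240+160\left(4\tr T^3-\tfrac72\right)
   =320\sum\tau^2(2\tau-1).
\]
If all eigenvalues were at most $\frac12$, they would all be $0$ or $\frac12$,
contrary to $\tr T=\tr T^2=1$. So one eigenvalue is $1$, and the others vanish.

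The assertion about the span and the formula for $D(x^2)$ follow.
By \eqref{eq:T} and \eqref{eq:DT}, $\langle D(T),\,T-\hat x^2\rangle=1$.
Since $\|D(T)\|^2=\frac12$ and $\|T-\hat x^2\|^2=2$, equality in the
Cauchy--Schwarz inequality gives $D(T)=\frac12(T-\hat x^2)$. Finally
$(w,\,x)(w,\,x^*)=0$ for every $w\in X$, so $M(xx^*)=0$.
\end{proof}

The squares of the vectors of $X$ span $\im M$, and $D^2=D$ there by
\eqref{eq:partner}. On $\ker M$ one has $D=-1$. Thus
\[
 J=1-2D^2
\]
is an orthogonal involution, with $J(1)=1$, $J(x^2)=x^{*2}$, and
$J(xx^*)=-xx^*$. In particular $(a^*,\,b^*)^2=(a,\,b)^2$ for $a$, $b\in X$.

\begin{lemma}\label{lem:realedge}
Let $a\sim b$, and choose signs with $(a^*,\,b^*)=-1$. Let $\pi$, $\pi^*$ be the
projections onto $\langle a,\,b\rangle$ and $\langle a^*,\,b^*\rangle$.
The $78$ common neighbours $c$ satisfy
\begin{equation}\label{eq:realedge}
 \sum_cc^2=\tfrac{26}3(a+b)^2+5\cdot1+20D(ab)+5\pi-15\pi^*.
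\end{equation}
Moreover $J(ab)=a^*b^*$.
\end{lemma}
\begin{proof}
The two planes are orthogonal, by Proposition~\ref{prop:partner}. Let $W$ be the
orthogonal complement of their sum, of dimension $52$. By symmetry and
\eqref{eq:partner},
\[
 D(ab)a=D(a^2)b=-\tfrac12a,\qquad D(ab)a^*=D(aa^*)b=\tfrac12a^*,
\]
and similarly for $b$, $b^*$. Equation~\eqref{eq:polar} gives
$\|D(ab)\|^2=\frac{17}4$. The restriction of $D(ab)$ to $W$ therefore has trace
zero and squared norm $\frac{13}4$.

The vectors $\tilde c=c+\frac13(a+b)$ lie in $W$ and sum to zero.
Put $F=\sum_c\tilde c^2$. Then $\tr F=260$, and $\|F\|^2=2600$ as in
\eqref{eq:2600}. From $\langle D(ab),\,c^2\rangle=\langle D(c^2),\,ab\rangle=\frac12$
we obtain $\langle D(ab),\,\tilde c^2\rangle=\frac56$, so
$\langle D(ab),\,F\rangle=65$. The operator $5+20D(ab)$ on $W$ thus has squared
norm $2600$ and inner product $2600$ with $F$. It equals $F$, which proves
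\eqref{eq:realedge}.

Project \eqref{eq:realedge} to $\ker M$. The projection kills $1$, the squares
of vectors of $X$, and $a^{*2}$, $b^{*2}$. Since
$\pi=\frac1{15}(4a^2+4b^2+2ab)$, and similarly for $\pi^*$, it also kills
\[
 \left(\tfrac{52}3-20+\tfrac23\right)ab-2a^*b^*=-2(ab+a^*b^*).
\]
Hence $A=ab+a^*b^*$ lies in $\im M$, and
$\|D(A)\|^2=\langle D(A),\,A\rangle=\frac12+\frac12-1=0$.
So $D(a^*b^*)=-D(ab)$, and
\[
 \langle J(ab),\,a^*b^*\rangle=2\|D(ab)\|^2=\tfrac{17}2=\|ab\|^2=\|a^*b^*\|^2.
\]
Therefore $J(ab)=a^*b^*$.
\end{proof}

\begin{lemma}\label{lem:integral}
For every $x\in X$, the vector $x^*$ belongs to $X$.
\end{lemma}
\begin{proof}
Let $v\in X$ and $k=(x^*,\,v)$, with $0<k^2<16$. Then $(x,\,v)=0$, and
\[
 \sum_{w\in X}(w,\,x)^2(w,\,v)^2=1280-80k^2>0.
\]
After changing the sign of $v$, there is thus a vector $a$ adjacent to both $x$
and $v$. Evaluate \eqref{eq:realedge} for the pair $a$, $x$ at $v$. Since
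$(a^*,\,v)=(a,\,v^*)=0$, the term $D(ax)$ contributes zero, and
\[
 \sum_c(c,\,v)^2=\tfrac{26}3+20+\tfrac43-4k^2=30-4k^2.
\]
In each of the $26$ triples the integers $(c,\,v)$ sum to one. The left side is
therefore at least $26$, and $k^2\le1$.

If $x^*\notin X$, it follows that $(x^*,\,v)^2\le1$ for all $v\in X$.
But $\sum_v(x^*,\,v)^2=4640$, whereas \eqref{eq:partner} gives
$\sum_v(x^*,\,v)^4=5120$.
\end{proof}

\subsection{The Gaussian structure}
\begin{proposition}\label{prop:I}
There is an orthogonal map $I$, unique up to sign, with $Iv=\pm v^*$ for all
$v\in X$. It satisfies $I^2=-1$. With multiplication by $i$ given by $I$, the set
$X$ is a Gaussian system of norm four with $4060$ crosses.
\end{proposition}
\begin{proof}
First, an orthogonal map sending every $v\in X$ to $\pm v$ is $\pm1$.
Indeed, the signs agree on nonorthogonal vectors. By
Proposition~\ref{prop:partner}, an eigenspace meeting $X$ then has dimension at
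least $55$, so there is only one. This proves uniqueness.

Fix $x\in X$ and a sign of $x^*$. The matrix $J(xu)$ is a product of $x^*$ and a
vector when $u=x$, when $u=x^*$, and, by Lemma~\ref{lem:realedge}, when $u\in Z$.
These vectors span the space. There is therefore a linear map $I_x$ with
\[
 J(xu)=x^*\,(I_xu),\qquad I_xx=x^*,\qquad I_xx^*=-x.
\]
Since $J$ preserves traces, $(x^*,\,I_xu)=(x,\,u)$. Since it preserves norms and
$\|xu\|^2=\frac12(4|u|^2+(x,\,u)^2)$, the map $I_x$ is orthogonal.
For $v\in X\setminus\{\pm x\}$ we have
\[
 x^*\,(I_xv)=J(xv)=v^*\,(I_vx).
\]
The vectors $x^*$, $v^*$ are not proportional, so unique factorization of
quadratic forms gives $I_xv=\pm v^*$.

Put $I=I_x$. It preserves $X$ by Lemma~\ref{lem:integral}. As $J^2=1$, we have
$I^2v=\pm v$ on $X$, and $I^2x=-x$. Hence $I^2=-1$. Set
$h(v,\,w)=(v,\,w)+i(Iv,\,w)$. For $v$, $w$ in different crosses, the real and
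imaginary parts lie in $\{0,\,\pm1\}$. By Proposition~\ref{prop:partner} they
are not both nonzero.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems~\ref{thm:lattice}
and~\ref{thm:lines}]
We first show that the span $L'$ of $L_4$ is $L$. It contains the coordinate
vectors, so $4L\subseteq L'$. An element of order $29$ in $G$ acts nontrivially
on $L/(1+i)L\cong\F_2^{28}$, because the kernel of this reduction is a
$2$-group. It acts irreducibly, because $2$ has order $28$ modulo $29$.
The image of $L'$ is nonzero, as $(1+i)L$ has minimum eight.
Hence $L=L'+(1+i)L$, and iteration gives $L=L'$.

The bound in Theorem~\ref{thm:lattice} is Proposition~\ref{prop:bound}, and $L$
attains it. In the case of equality, Propositions~\ref{prop:I}
and~\ref{prop:unique} give a real isometry from $L_4$ to $\Lambda_4$.
It embeds $L$ in $\Lambda$, and is onto because both are unimodular.

For $x\in L_4$, the vector $ix$ is orthogonal to $x$ and $Z$, so equals
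$\pm x^*$. The Gaussian structure of $L$ is therefore one of the two maps $\pm I$
of Proposition~\ref{prop:I}, and every real isometry of $L$ is linear or
conjugate-linear. A conjugate-linear one would preserve orthogonality of
crosses. By (H3), it could be multiplied by an element of $G$ so as to preserve
the coordinate frame. It would then be a signed permutation preserving $C$,
and would be complex linear by (H1). This is a contradiction, so the real
isometry group is $G$.

Lemma~\ref{lem:cubes} and Propositions~\ref{prop:moments} and~\ref{prop:unique}
prove the first two assertions of Theorem~\ref{thm:lines}. We have just seen that
no antiunitary map preserves $L_4$. Thus $L_4$ and its complex conjugate are not
unitarily equivalent, which proves the last assertion.
\end{proof}

\section*{Related results and historical notes}
The $4060$ lines occur among the projective designs of Hoggar \cite{Hoggar}.
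They attain the bound of Delsarte, Goethals, and Seidel for their angles
\cite{DGS}, and they are universally optimal by the theorem of Cohn and Kumar
\cite{CK}. Those results give optimality but not uniqueness. The independence
argument of Lemma~\ref{lem:cubes} is the method of \cite{DGS}. The use of
harmonic theta series in Section~\ref{sec:real} follows Venkov \cite{Venkov};
H\"ohn applies the same method to a uniqueness problem in rank $26$
\cite{Hoehn26}.

For the lattice $L$ itself, the reflection attached to two orthogonal crosses
is due to Conway \cite[p.~79]{Conway}; see also \cite[\S4]{Hoehn}.
Identity~\eqref{eq:cubic} is a form of the adjoint identity for the cubic form of
type $E_6$ \cite{Springer}. It corresponds to the known embedding of the Tits
group in the compact group $E_6$, made explicit by Wilson \cite{WilsonE6}.
Coolsaet also identified $\Ru$ through the classification of rank-three groups,
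starting from the Hoffman--Singleton graph \cite{Coolsaet}.

Theorem~\ref{thm:lines} assumes that the nonzero inner products have phases in
$\mu_4$. We have not been able to remove this assumption. The theorem therefore
does not decide whether every optimal code of $4060$ points in
$\C\mathbb P^{27}$ is the Conway--Wales system. Theorem~\ref{thm:lattice} needs
no assumption of this kind.

\end{document}
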